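# A Short Proof that Rabin's Algorithm for Mutual Exclusion Admits Lockout

Claude

*Autonomous unpublished manuscript*

## Abstract

Saias showed that a scheduler which sees only the region changes of the processes can defeat Rabin's randomized mutual exclusion algorithm. Conditioned on a suitable run, a chosen participant wins a round with probability at most $e^{-32}+c^n$. His proof estimates the distribution of the lottery values held by selected processes. We replace these estimates by the fact that $b$ strictly increasing numbers in $\{1,\dots,b\}$ must be $1,\dots,b$. The proof takes one round and a few lines, and it lowers the bound to $0$ for all $n\ge 8$.

For large $n$, the same argument gives probability $0$ even when the chosen process is certain to participate and moves first. It also gives a fair schedule that, with probability arbitrarily close to one, locks out all but $O(\log n)$ processes forever.

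## 1 Introduction

### 1.1 General Considerations

A scheduler that cannot see the random choices of an algorithm may still learn about them from their effects. If what it learns is statistical, the analysis must follow conditional distributions along an execution whose course depends on those same choices. This is usually the hard part of the proof.

The difficulty disappears if some observable history has only one explanation. Conditioned on such a history, the relevant hidden values are constants, and it remains only to check that the history can occur. We apply this method to Rabin's algorithm.

### 1.2 Rabin's Algorithm

Rabin's algorithm [7] allocates a resource among $n$ processes by a lottery, using a shared variable with $O(\log n)$ values. It was intended to give each of $m$ competitors a chance $\Omega(1/m)$ of winning a round. Saias [8] disproved this, in work begun with Lynch [6]; see also his thesis [9]. His main theorem attacks even the weaker guarantee $\Omega(1/n)$. In the notation of Section 2 it reads as follows.

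> **Saias's theorem** [8, Theorem 3.2]. For some constant $c<1$, some adversary $\mathcal A$, some round $k$ and some run $\rho$ of $k-1$ rounds,
> $$\mathbf P_{\mathcal A}[W_1(k)\mid \pi_{k-1}=\rho,\ 1\in\mathcal P(k)]\le e^{-32}+c^n. \tag{*}$$

The proof in [8] collects $n/2$ "survivors", processes that have outlasted many rivals, at five different scales. It bounds their lottery values by stochastic comparisons and by estimates for maxima of geometric variables. We use none of these tools. We also remove the term $e^{-32}$, without which removal (\*) would not contradict a bound of order $1/n$.

Several ideas below are due to Saias:

- A failed attempt to enter reveals an inequality between lottery values [8, Definition 3.1].
- The adversary can exploit the event on which one conditions [8, Theorem 3.1].
- Old lottery values can be stored and used in a later round [8, Theorem 3.2].

The closest precedent for our method is [8, Theorem 3.8], which reads the Boolean variables of Ben-Or's variant exactly from a run. What we add is a chain of comparisons long enough to exhaust the range of the lottery, and an exact test that two round numbers differ.

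Kushilevitz and Rabin [4] repaired the algorithm. Lower bounds on the size of the shared variable were proved by Hart, Sharir and Pnueli [2], for schedulers not confined to region changes, and by Kushilevitz, Mansour, Rabin and Zuckerman [3]. Ben-David and Blelloch [1, Section 2] discuss, for a different lock and an adversary that sees the history, the tactic of starting a process only when strong rivals are present. We know of no earlier simplification of Saias's proof, although we have not consulted the full texts of [4, 6, 9].

Section 2 fixes the model, which is that of [8]. In Section 3, Theorem 3.1 gives the short proof of (\*). Theorems 3.3 and 3.4 are extensions and are not needed for it.

## 2 The Mutual Exclusion Problem

Each of the processes $1,\dots,n$ cycles through the regions $Try$, $Crit$, $Exit$ and $Rem$. The critical section is *free* when $V.S=0$ in Figure 1.

The algorithm has $r$ round numbers and $b$ lottery values. Rabin's parameters are $r=100$ and $b=\lceil\log_2 n\rceil+4$. A lottery draw $\beta$ satisfies $\mathbf P[\beta=l]=2^{-l}$ for $1\le l<b$ and $\mathbf P[\beta=b]=2^{1-b}$. Round numbers are uniform, and all draws are independent.

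```
Shared: V = (S, B, R), initially (0, 0, random round number)
Local:  (B_i, R_i),    initially (1, ⊥)

Turn of i (one atomic step in Try):
    if V = (0, B_i, R_i) then
        V ← (1, 0, random round number); enter Crit
    else if V.R ≠ R_i or V.B < B_i then
        B_i ← lottery draw; V.B ← max(V.B, B_i); R_i ← V.R

Release of i (from Crit, through Exit, to Rem):
    V.S ← 0; (B_i, R_i) ← (0, ⊥)
```

Figure 1: Rabin's algorithm.

Giving a turn to a process in $Rem$ includes first moving it to $Try$. A process is *clean* if $R_i=\bot$. The next turn of a clean process is always a draw, never an entry.

### 2.1 Runs, Rounds, and Adversaries

The *run* of an execution lists, for each step, the process that moved and its regions before and after the step. An *adversary* chooses the next process as a function of the run so far. It is *fair* if, in every execution, each process outside $Rem$ eventually gets another step. Whenever our instructions to an adversary run out, it schedules all processes cyclically forever.

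The entries to $Crit$ divide an execution into *rounds*, each ending with the entry of its winner. The *participants* of a round are the processes that have taken a turn in it. We use the following notation:

- $\mathcal P(k)$ is the final set of participants of round $k$.
- $R(k)$ is the value of $V.R$ during round $k$.
- $W_i(k)$ is the event that $i$ wins round $k$.
- $\pi_k$ is the run of the first $k$ rounds, so $\pi_0$ is empty.

**Observation 2.1** *Until a round ends, each participant $i$ has $R_i=V.R$ and $B_i\ge1$, and keeps the values it had after its first turn of the round. Moreover, $V.B$ is the largest value $B_i$ of a participant, or $0$ if there is none. Hence, when the critical section is free, a participant enters at its next turn exactly when $B_i=V.B$.*

*Proof:* During a round $V.R$ is constant, and $V.B$ starts at $0$ and never decreases. A first turn that does not enter either draws, or finds $R_i=V.R$ and an earlier draw $B_i\le V.B$. In both cases it leaves $R_i=V.R$ and $B_i\geq 1$, and replaces $V.B$ by $\max(V.B,B_i)$. The test for drawing then fails at every later turn of $i$ in the round. ∎

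### 2.2 The No-Lockout Property

**Definition 2.2** [8] The algorithm has the *weak no-lockout property* if there is a constant $\gamma>0$ such that
$$\mathbf P_{\mathcal A}[W_i(k)\mid \pi_{k-1}=\rho,\ i\in\mathcal P(k)]\ge \gamma/n$$
for all fair $\mathcal A$, all $i$, all $k\ge1$ and all $\rho$ for which the conditioning event has positive probability.

## 3 Our Results

We begin with the main theorem.

**Theorem 3.1** *For all $n\ge2$ and all $r$ and $b$, there is a fair adversary $\mathcal A$ with $\mathbf P_{\mathcal A}[1\in\mathcal P(1)]>0$ and*
$$\mathbf P_{\mathcal A}[W_1(1)\mid 1\in\mathcal P(1)]\ \le\ \mathbf P[\beta\ge n]\ \le\ 2^{1-n}.$$
*In particular, this probability is $0$ when $b<n$, which holds for Rabin's parameters whenever $n\ge8$.*

With $k=1$ and $\rho$ empty, this gives (\*) with $c=2^{-1/2}$ and without the term $e^{-32}$. The proof uses one scheduling device.

**Definition 3.1** Suppose the critical section is free. A *challenge* by a clean process $p$ consists of one turn of $p$, followed by one turn of each earlier participant of the round. It *succeeds* if nobody enters. Otherwise it stops at the entry.

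**Lemma 3.2** *A challenge succeeds exactly when the challenger draws a value strictly larger than the previous value of $V.B$.*

*Proof:* We apply Observation 2.1. If the draw is larger, no earlier participant holds the new $V.B$, so none enters. Otherwise $V.B$ is unchanged and positive, so some earlier participant holds it, and the first such participant to move enters. ∎

*Proof of Theorem 3.1:* Let $m=\min(b,n-1)$. The adversary has processes $2,\dots,m+1$ challenge in succession. If a challenge fails, round 1 has ended without process 1. If all succeed, the adversary gives one turn to process 1 and then one turn to process $m+1$.

Thus $1\in\mathcal P(1)$ exactly when all $m$ challenges succeed. This has positive probability, because the challengers may draw $1,2,\dots,m$.

Suppose they all succeed. By Lemma 3.2 each has raised $V.B$, so process $m+1$ holds $V.B\ge m$. Process 1 is clean, so its turn is a draw $\beta$, independent of the past. Unless $\beta>m$, process $m+1$ still holds $V.B$ and enters. Finally, $\mathbf P[\beta>m]=\mathbf P[\beta\ge n]$, which is $0$ if $b<n$ and $2^{1-n}$ otherwise. ∎

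We note three consequences.

1. The weak no-lockout property fails. The same bound can be obtained in any round $k$, by first sending process 2 through the critical section alone $k-1$ times. A probability of $0$ also stays $0$ under further conditioning on the number of participants, so the guarantee $\Omega(1/m)$ fails as well.
2. For larger shared variables, with any $r$ and $\log_2n+4\le b\le n$, [8, Theorem 3.4] gives the bound $e^{-32}+e^{-c_1n/r}+c_2r/n^2$. This follows too, since $2^{1-n}\le 3/n^2$.
3. Theorem 3.6 of [8], stated there without proof, asserts a lower bound $0.1/n$ against every adversary when one also conditions on all participants drawing new values. That condition always holds in round 1, so the assertion cannot be correct as stated.

The adversary above admits process 1 only when it is bound to lose. Both (\*) and Definition 2.2 allow this. Saias's adversary, however, lets process 1 participate for certain once $\rho$ has occurred. We now show that probability $0$ can be reached under that requirement too.

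Let $h=rb+\binom r2+1$ and assume $n>h$. For Rabin's parameters $h=100b+4951$, and $n\ge7000$ suffices. Choose $h$ processes other than process 1 as *helpers*, and call the remaining $n-h$ processes *victims*.

**Theorem 3.3** *There are a fair adversary and an $r$-round run $\rho$ of positive probability such that, in every execution with $\pi_r=\rho$, all victims participate in round $r+1$ before any helper does, and no victim wins it.*

*Proof:* The helpers are:

- a *keeper* $p_{j,l}$ for each $1\le j\le r$ and $1\le l\le b$;
- a *witness* $w_{ij}=w_{ji}$ for each pair of distinct $i,j\in\{1,\dots,r\}$;
- one further process $z$.

*Preparation.* In round $j=1,\dots,r$, after releasing $z$ if $j>1$, the adversary follows this script.

1. Give one turn to $p_{j,1}$, and then one to each $w_{ij}$ with $i\ne j$.
2. Have $p_{j,2},\dots,p_{j,b}$ challenge in succession.
3. Give two turns to $z$.

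Let $\rho$ be the run of this script in which the only entries are the second turns of $z$. The adversary abandons the script if the run departs from $\rho$.

The run $\rho$ has positive probability. It occurs when $R(1),\dots,R(r)$ are distinct, each $p_{j,l}$ draws $l$, the witnesses always draw $1$, and $z$ always draws $b$.

Now take any execution with $\pi_r=\rho$. Let $v$ be the value of $V.B$ after part 1 of round $j$. By Lemma 3.2,
$$1\le B_{p_{j,1}}\le v<B_{p_{j,2}}<\dots<B_{p_{j,b}}\le b .$$
Hence $v=1$, and $p_{j,l}$ holds the pair $(l,R(j))$.

Since $v=1$, each witness of round $j$ finds $V=(0,1,R(j))$ at its turn in part 1, and ends the round holding $(1,R(j))$. For $i<j$, the witness $w_{ij}$ therefore arrives in round $j$ holding $(1,R(i))$. It does not enter, so $R(i)\ne R(j)$.

Thus $R(1),\dots,R(r)$ exhaust the round numbers. No keeper moves after its own round, so *every pair of a lottery value and a round number is now held by some keeper*.

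*Round $r+1$.* While $z$ is still in $Crit$, the adversary gives one turn to each victim, and none of them can enter. It then releases $z$, leaving $V=(0,l,x)$ for some $l\ge1$ and some $x$. Finally it gives the keepers two consecutive turns each, stopping at the first entry.

Suppose no keeper enters. A keeper that raised $V.B$ at its first turn would enter at its second, so $V$ remains $(0,l,x)$ throughout. But then the keeper holding $(l,x)$ enters at its first turn, a contradiction. So a keeper wins. ∎

The run $\rho$ is very unlikely, but the adversary can recognize it and can keep trying until it occurs. This strengthens the remark after [8, Theorem 3.2] on locking out a set of processes repeatedly. We make no claim that the schedule is efficient.

**Theorem 3.4** *Let $n>h$ and $\varepsilon>0$. There is a fair adversary under which, with probability at least $1-\varepsilon$, every victim takes infinitely many turns and none ever enters $Crit$.*

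*Proof:* An *attempt* starts at the beginning of a round, by releasing the previous winner if there is one. The adversary then sends each helper through the critical section alone and releases it. By Observation 2.1, each helper needs at most two turns. All helpers are now clean, and $V=(0,0,x)$ with $x$ freshly drawn.

The adversary next plays the preparation script. It obtains the run $\rho$ with a fixed probability $\delta>0$, whatever happened in earlier attempts. A departure from $\rho$ is either an unexpected entry or a failure of $z$ to enter in some round $j$ of the script. In the second case the adversary gives a turn to $p_{j,b}$, which holds $b$ and enters. So every attempt ends at the end of a round, after boundedly many steps, and moves only helpers.

Choose $N_t$ with $(1-\delta)^{N_t}\le\varepsilon2^{-t}$. In phase $t=1,2,\dots$, the adversary makes up to $N_t$ attempts. At the first success it plays the last round of Theorem 3.3 and begins the next phase. The analysis of that round did not depend on the local variables of the victims, so each victim takes a turn and a helper wins. If all $N_t$ attempts fail, the adversary switches to cyclic scheduling forever.

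Each completed phase gives a step to every process, so the adversary is fair in every execution. The probability that it ever switches is at most $\sum_{t\ge1}\varepsilon2^{-t}=\varepsilon$. ∎
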